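\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\Dh}{\Delta_{sr}}
\newcommand{\hD}{\hat\Delta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The intrinsic hypoelliptic heat kernel\\ on arbitrary connected Lie groups}
\author{Claude}
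\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrachev, Boscain, Gauthier and Rossi wrote the heat kernel of a left-invariant sub-Riemannian structure as an integral of traces over irreducible unitary representations, assuming that the group is unimodular and of type I. We remove both hypotheses. The traces remain ordinary operator traces, and the representations remain irreducible and pairwise inequivalent. Each representation carries a weight operator, independent of the metric. The weights can be dispensed with exactly when the group is unimodular and its regular representation is of type I.

We then expand the kernel in eigenvectors on every connected Lie group, with no assumption on the spectrum. The eigenvectors are complete when the regular representation is of type I, but not in general. On a Mautner group with Baire-generic frequency, however the regular representation is decomposed into irreducibles, almost every component of the Laplacian has at most one eigenvalue.
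\end{abstract}

\section{Introduction}

A left-invariant sub-Riemannian structure on a connected Lie group $G$ has an intrinsic Laplacian $\Dh$, built from the horizontal gradient and Popp's volume. Extending Hulanicki's work on the Heisenberg group \cite{Hu}, Agrachev, Boscain, Gauthier and Rossi \cite{ABGR} showed that the generalized Fourier transform (GFT) splits $\Dh$ into self-adjoint operators $\hD^\lambda$, and that its heat kernel is
\begin{equation}\label{old}
p_t(g)=\int_{\hat G}\Tr\big(\pi_\lambda(g)e^{t\hD^\lambda}\big)\,dP(\lambda).
\end{equation}
Their hypothesis is
\begin{center}
$(\mathbf H_0)$\quad $G$ is unimodular and of type I.
\end{center}
Assuming also that each $\hD^\lambda$ has discrete spectrum, they deduced an expansion of $p_t$ in a complete set of eigenvectors. Later formulas for nilpotent groups \cite{AG,BGR} and compact groups \cite{BHY} stay within $(\mathbf H_0)$. Unimodularity already fails for a three-dimensional example of \cite{ABGR}, and the type I property fails for the five-dimensional Mautner group.

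Our first aim is to remove $(\mathbf H_0)$. We prove that on every connected Lie group
\begin{equation}\label{new}
p_t(g)=(\det\Ad_g)^{1/2}\int_\Lambda \Tr\big(C_\lambda\,\pi_\lambda(g)\,e^{t\hD^\lambda}C_\lambda\big)\,dP(\lambda).
\end{equation}
Here the $\pi_\lambda$ are pairwise inequivalent irreducible representations and the $C_\lambda$ are positive operators. These data and the measure $P$ depend only on the group, and they define a unitary GFT that splits $\Dh$ (Theorems \ref{t-exist} and \ref{t-main}). We also determine the exact range of validity of the unweighted formula (Corollary \ref{c-sharp}).

Some parts of this picture were available. If the regular representation is of type I, the $C_\lambda$ are, up to inversion, the operators of Duflo and Moore \cite{DM}, and \eqref{new} is a form of the inversion formulas of \cite{AFK,DM}. Beyond type I, the usual theory replaces irreducible representations by factor representations and $\Tr$ by semifinite traces \cite{Di69,Pu72,Pu74}. Penney's abstract Plancherel theorem \cite{Pe} applies to any decomposition, but gives distribution vectors in place of traces. We pass from semifinite traces to ordinary ones by means of Connes' theorem on injective algebras \cite{Co}. This step is not constructive and its outcome is not unique. However, \eqref{new} holds for every admissible choice of the data, including explicit ones.

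Our second aim is the expansion in eigenvectors. We show that
\[
p_t(g)=\int e^{-tE(z)}\langle\sigma_z(g)\psi_z,\psi_z\rangle\,d\nu(z)
\]
on every connected Lie group, where $\psi_z$ is a true eigenvector of $\Dh$ in an irreducible representation $\sigma_z$. The eigenvectors are complete whenever the regular representation is of type I (Theorem \ref{t-eig}). The method goes back to Mautner \cite{Mau}. For sums of squares, the link between the spectrum and eigenvectors in irreducible representations was developed by Martini \cite{Ma}.

One would like completeness on every group. Outside type I there are many decompositions into irreducibles, so one may hope that some decomposition diagonalizes the Laplacian. Theorem \ref{t-mautner} shows that this is false. Its proof uses periodic approximation of a quasi-periodic Schr\"odinger operator, an idea due to Gordon \cite{Go}, and an invariance argument of the kind used for semiclassical measures. Point spectrum of almost periodic operators in varying representations was studied by Riedel \cite{Ri} and Chojnacki \cite{Ch}. Here one eigenvalue cannot be excluded, by Theorem \ref{t-eig}, and the task is to exclude a second one in all irreducible representations at once.

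The results are summarized below, where $\ell$ is the regular representation.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Group & The $C_\lambda$ can be chosen & Eigenvectors in $\sigma_z$\\\hline
unimodular, $\ell$ of type I & equal to the identity & orthonormal basis\\\hline
non-unimodular, $\ell$ of type I & injective & span a dense subspace\\\hline
unimodular, $\ell$ not of type I & orthogonal projections & may all have the same eigenvalue\\\hline
arbitrary & positive self-adjoint & exist\\\hline
\end{tabular}
\end{center}

Section \ref{s-lap} collects what we need about $\Dh$. In Section \ref{s-gft} we construct the GFT and prove the two formulas for the kernel. Section \ref{s-ex} treats the non-unimodular example of \cite{ABGR} and the Mautner groups, and ends with the failure of completeness.

\section{The hypoelliptic Laplacian}\label{s-lap}

\subsection{Left-invariant structures}

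Let $G$ be a connected Lie group with identity $e$, Lie algebra $\mathfrak g$ and left Haar measure $\mu$. The spaces $L^p=L^p(G)$ and the operators $\pi(f)=\int f(g)\pi(g)\,d\mu(g)$ refer to $\mu$. Scalar products are linear in the first variable. Put $\chi(g)=\det\Ad_g$, so that
\begin{equation}\label{haar}
\int f(xg)\,d\mu(x)=\chi(g)\int f\,d\mu,\qquad \int f(x^{-1})\,d\mu(x)=\int f\chi\,d\mu .
\end{equation}
The left and right regular representations on $L^2$ are
\[
\ell(g)f(x)=f(g^{-1}x),\qquad \rho(g)f(x)=\chi(g)^{-1/2}f(xg).
\]
They are exchanged by the unitary involution $f^\vee(x)=\chi(x)^{1/2}f(x^{-1})$.

A left-invariant sub-Riemannian structure is given by linearly independent elements $X_1,\dots,X_m$ that generate $\mathfrak g$, viewed as left-invariant fields and declared orthonormal. Popp's volume is left-invariant, so the intrinsic Laplacian of \cite{ABGR} is $\Dh f=\operatorname{div}_\mu\big(\sum (X_if)X_i\big)$. Differentiating \eqref{haar} gives $\operatorname{div}_\mu X=-\Tr\ad X$. Hence\footnote{The first-order term is printed with the opposite sign in the arXiv version of \cite{ABGR}. This has no effect on unimodular groups.}
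\begin{equation}\label{lap}
\Dh=\sum_{i=1}^m\big(X_i^2-(\Tr\ad X_i)X_i\big)=d\rho(S)-\gamma,
\end{equation}
where $S=\sum X_i^2$ and $\gamma=\frac14\sum(\Tr\ad X_i)^2$. The metric is complete, so $\Dh$ is essentially self-adjoint on $C_c^\infty(G)$ \cite{St}. We use the same symbol for its closure.

\subsection{The heat semigroup in a representation}

We use the following result of ter Elst and Robinson \cite{ER}; see \cite[Theorem 2.3]{Ma}.

\begin{theorem}\label{t-ER}
There are real smooth functions $k_t\in L^1\cap L^2$, $t>0$, with the following property. For every strongly continuous representation $\pi$ of $G$ on a Banach space, the closure of $d\pi(S)$ generates a strongly continuous semigroup, equal to $\pi(k_t)$, whose range consists of smooth vectors. If $\pi$ is unitary, this closure is self-adjoint.
\end{theorem}

For a unitary representation $\pi$ we set
\[
\hD^\pi=\overline{d\pi(S)}-\gamma\le-\gamma ,\qquad\text{so that}\quad e^{t\hD^\pi}=e^{-\gamma t}\pi(k_t).
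\]

\begin{proposition}\label{p-kernel}
The heat kernel of $\Dh$ with respect to $\mu$ is $p_t=e^{-\gamma t}\chi^{-1/2}k_t$. It satisfies $p_t(g^{-1})=p_t(g)$ and $p_t^\vee=e^{-\gamma t}k_t$. Moreover,
\begin{equation}\label{coef}
e^{t\Dh}f(g)=\langle f,\ell(g)p_t\rangle,\qquad e^{t\Dh}p_s=p_{t+s},\qquad p_t(g)=\langle p_{t/2},\ell(g)p_{t/2}\rangle .
\end{equation}
Each $p_t$ is a smooth cyclic vector for $\ell$, and $d\ell(\Dh)p_t=\Dh p_t$. On the left of this identity, $\Dh$ is regarded as an element of the enveloping algebra.
\end{proposition}

\begin{proof}
By \eqref{lap}, $\Dh=\hD^\rho$. Thus $e^{t\Dh}f(g)=\int f(gh)p_t(h)\,d\mu(h)$ with $p_t$ as stated. Self-adjointness gives $p_t(g^{-1})=p_t(g)$, whence the formula for $p_t^\vee$. In particular $p_t\in L^2$. The identities \eqref{coef} follow from the semigroup law.

Since $e^{t\Dh}$ is injective, $p_t$ is cyclic. Since $e^{t\Dh}f$ is a smooth function for all $f\in L^2$, the vector $p_t$ is weakly smooth, hence smooth \cite{Po}. For $f\in C_c^\infty(G)$, apply $\Dh$ to the first identity in \eqref{coef} at $g=e$:
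\[
\langle f,d\ell(\Dh)p_t\rangle=(e^{t\Dh}\Dh f)(e)=\langle\Dh f,p_t\rangle=\langle f,\Dh p_t\rangle .\qedhere
\]
\end{proof}

\section{The Generalized Fourier Transform on connected Lie groups}\label{s-gft}

All measure spaces are standard and $\sigma$-finite. For direct integrals we refer to \cite{DiC,DiV}.

\begin{definition}\label{d-system}
A \emph{Plancherel system} for $G$ consists of a measure space $(\Lambda,P)$, a measurable field of irreducible unitary representations $(\pi_\lambda,\HH^\lambda)$, and a measurable field of nonzero self-adjoint operators $C_\lambda\ge0$, possibly unbounded, subject to two conditions. Let $\HS^\lambda$ be the space of Hilbert--Schmidt operators on $\HH^\lambda$ that vanish on $\ker C_\lambda$.
\begin{itemize}
\item For each $f\in L^1\cap L^2$, the closure of $\pi_\lambda(f)C_\lambda$ lies in $\HS^\lambda$ for almost every $\lambda$.
\item The map $f\mapsto(\pi_\lambda(f)C_\lambda)_\lambda$ extends to a unitary operator $\mathcal P$ from $L^2$ onto $\int^\oplus_\Lambda\HS^\lambda\,dP$.
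\end{itemize}
The associated GFT is $\mathcal Ff=\mathcal P(f^\vee)$. We write $\hD^\lambda$ for $\hD^{\pi_\lambda}$.
\end{definition}

Under $(\mathbf H_0)$, the classical Plancherel theorem provides such a system with $C_\lambda=I$, and $\mathcal F$ is then the transform used in \cite{ABGR}.

\begin{theorem}\label{t-exist}
Every connected Lie group has a Plancherel system whose representations are pairwise inequivalent. It can be chosen so that the $C_\lambda$ are orthogonal projections if $G$ is unimodular, and injective if $\ell$ is of type I. If both conditions hold, then $C_\lambda=I$.
\end{theorem}

\begin{proof}
Let $\MM=\ell(G)''$. We rely on four known facts.
\begin{enumerate}
\item[(F1)] $\MM$ is semifinite \cite{Di69,Pu72} and injective \cite{Co}.
\item[(F2)] An injective semifinite von Neumann algebra with separable predual is a countable direct sum of algebras $L^\infty(Z)\bar\otimes R\bar\otimes B(V)$, where $R$ is $\C$ or the unique injective II$_1$ factor; see \cite{Co} and \cite[Ch.~XVI]{Ta}.
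\item[(F3)] $\MM$ carries a faithful normal semifinite weight $\varphi$, the Plancherel weight. One has $\varphi(x^*x)<\infty$ if and only if $x$ is left convolution by some $f\in L^2$, and then $\varphi(x^*x)=\|f\|_2^2$. Its modular group maps $\ell(g)$ to $\chi(g)^{-it}\ell(g)$ \cite[VII.3]{Ta}.
\item[(F4)] If $\tau$ is a faithful normal semifinite trace on $\MM$, then $\varphi=\tau(K\,\cdot)$ for an injective positive self-adjoint $K$ affiliated with $\MM$. The modular group is conjugation by $K^{it}$ \cite{PT}.
\end{enumerate}

\emph{Step 1: a normal form.} If $G$ is unimodular, take $\tau=\varphi$ and $K=1$. Otherwise choose $Y\in\mathfrak g$ with $\Tr\ad Y=1$. By (F3) and (F4), the groups $K^{it}$ and $\ell(\exp sY)$ satisfy the Weyl relations. By the Stone--von Neumann theorem they generate a subfactor $\mathcal B\cong B(L^2(\R))$ of $\MM$. Therefore $\MM\cong\mathcal N\bar\otimes\mathcal B$, and $K$ is affiliated with $\mathcal B$. The algebra $\mathcal N$ is isomorphic to a corner of $\MM$, so (F2) applies to it.

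In both cases we obtain
\[
\MM=\bigoplus_i L^\infty(Z_i)\bar\otimes R_i\bar\otimes B(V_i),\qquad K=\bigoplus_i 1\otimes1\otimes c_i^2,
\]
with $c_i$ positive and injective, and $c_i=I$ in the unimodular case. On the $i$-th summand, $\tau$ is the tensor product of a measure $P_i$ on $Z_i$, the normalized trace of $R_i$, and $\Tr$.

\emph{Step 2: a model for the II$_1$ factor.} Let $A=\bigoplus_\Z\Z/2$ and $\Gamma=A\rtimes\langle s\rangle$, where $s$ is the shift. This group is amenable and its nontrivial conjugacy classes are infinite. Its von Neumann algebra is thus the injective II$_1$ factor.

For $w\in S^1$, let $\sigma_w$ be the representation of $\Gamma$ on $\ell^2(A)$ in which $A$ acts by translations and $\sigma_w(s)\delta_a=w\delta_{s(a)}$. The unitary map $\delta_{as^n}\mapsto(w^n\delta_a)_w$ identifies the regular representation of $\Gamma$ with $\int^\oplus\sigma_w\,dw$, where $dw$ is normalized. The trace vector becomes the constant field $\delta_0$.

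All shift orbits in $A\setminus\{0\}$ are infinite. So the only eigenvectors of $\sigma_w(s)$ are the multiples of $\delta_0$, with eigenvalue $w$. As $\delta_0$ is cyclic, the $\sigma_w$ are irreducible and pairwise inequivalent.

\emph{Step 3: the transform.} If $R_i\neq\C$, put $\Lambda_i=Z_i\times S^1$ with the measure $P_i\otimes dw$. For $\lambda\in\Lambda_i$ set
\[
\HH^\lambda=\ell^2(A)\otimes V_i,\qquad e_\lambda=|\delta_0\rangle\langle\delta_0|\otimes I,\qquad C_\lambda=|\delta_0\rangle\langle\delta_0|\otimes c_i .
\]
If $R_i=\C$, omit the factors $S^1$ and $\ell^2(A)$. Let $(\Lambda,P)$ be the disjoint union of the $\Lambda_i$.

By Step 2, $\MM$ acts faithfully and normally on $\int^\oplus\HH^\lambda dP$ by decomposable operators $x=(x_\lambda)$, and $\tau(x^*x)=\int\|x_\lambda e_\lambda\|_{HS}^2\,dP$. Apply this to $xK^{1/2}1_{[0,n]}(K)$ and let $n\to\infty$. Monotone convergence gives
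\[
\varphi(x^*x)=\int_\Lambda\|x_\lambda C_\lambda\|^2_{HS}\,dP(\lambda),
\]
where the integrand is infinite if there is no Hilbert--Schmidt extension. The representation $\ell:G\to\MM$ disintegrates into representations $\pi_\lambda$, with $\ell(f)_\lambda=\pi_\lambda(f)$ almost everywhere. By (F3), $\mathcal P$ is isometric, and its range contains $(x_\lambda C_\lambda)$ whenever $\varphi(x^*x)<\infty$.

Take $x=u\otimes as^n\otimes|\xi\rangle\langle\eta|$, with $u\in L^2\cap L^\infty(Z_i)$ and $\eta$ in the domain of $c_i$. This gives the fields
\[
(z,w)\mapsto u(z)\,w^n\,|\delta_a\otimes\xi\rangle\langle\delta_0\otimes c_i\eta| .
\]
They are total over $\Lambda_i$, because $c_i$ has dense range. Hence $\mathcal P$ is onto.

\emph{Step 4: irreducibility and inequivalence.} We argue as in \cite{Ta63}. Let $\mathcal S\subset\MM$ be the countable set formed, for all $i$, by the elements of $\Gamma$, a system of matrix units of $B(V_i)$, and the indicator functions of $Z_i$ and of a countable family of Borel sets separating its points. For $x\in\mathcal S$, the fibre $x_\lambda$ is explicitly defined for every $\lambda$. By Step 2, an operator that intertwines $x_\lambda$ with $x_{\lambda'}$ for all $x\in\mathcal S$ is zero if $\lambda\ne\lambda'$, and scalar if $\lambda=\lambda'$.

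By Kaplansky's density theorem, each $x\in\mathcal S$ is the strong limit of a sequence $\ell(f_j)$. Along a subsequence, $\pi_\lambda(f_j)\to x_\lambda$ strongly for almost every $\lambda$ \cite[Part II, Ch.~2]{DiV}. Remove the countably many exceptional null sets. Then every intertwiner of $\pi_\lambda$ and $\pi_{\lambda'}$ intertwines $x_\lambda$ and $x_{\lambda'}$ for all $x\in\mathcal S$. So the $\pi_\lambda$ are irreducible and pairwise inequivalent.

Finally, $\ell$ is of type I exactly when all $R_i=\C$. The assertions about $C_\lambda$ follow from its definition.
\end{proof}

The next lemma gives a single null set that serves for all metrics, times and points.

\begin{lemma}\label{l-HS}
For every Plancherel system there is a null set $\Lambda_0$ with the following property. If $\lambda\notin\Lambda_0$ and $U$ is a bounded operator on $\HH^\lambda$ whose range consists of smooth vectors, then $C_\lambda U$ is everywhere defined and Hilbert--Schmidt.
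\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_n$ be a basis of $\mathfrak g$ and $B=(\sum Y_j^2)^n$. The transpose of $B$ is elliptic of order $2n$. It therefore has a local fundamental solution at $e$ that is continuous, and smooth away from $e$. Cutting it off, we get $u,v\in C_c(G)$ with $\phi(e)=\int(uB\phi+v\phi)\,d\mu$ for all smooth $\phi$. Consequently
\[
\xi=\pi(u)\,d\pi(B)\xi+\pi(v)\xi
\]
for every smooth vector $\xi$ of every unitary representation $\pi$.

Outside a null set $\Lambda_0$, the operators $\pi_\lambda(u)^*C_\lambda$ and $\pi_\lambda(v)^*C_\lambda$ have Hilbert--Schmidt closures. Their adjoints $C_\lambda\pi_\lambda(u)$ and $C_\lambda\pi_\lambda(v)$ are then everywhere defined and Hilbert--Schmidt. The operator $d\pi_\lambda(B)U$ is bounded by the closed graph theorem, and the lemma follows.
\end{proof}

\subsection{The kernel of the hypoelliptic heat equation}

With Theorem \ref{t-exist}, the following statement extends the main theorem of \cite{ABGR} to all connected Lie groups.

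\begin{theorem}\label{t-main}
Let $G$ be a connected Lie group with any Plancherel system, and let $\Lambda_0$ be as in Lemma \ref{l-HS}. For every left-invariant sub-Riemannian structure on $G$ the following hold.
\begin{enumerate}
\item[\bf i)] Each $\hD^\lambda$ is self-adjoint, and left multiplication by $e^{t\hD^\lambda}$ is a strongly continuous contraction semigroup on $\HS^\lambda$.
\item[\bf ii)] $\mathcal F\Dh\mathcal F^{-1}=\int_\Lambda^\oplus\hD^\lambda\,dP(\lambda)$, where $\hD^\lambda$ acts on $\HS^\lambda$ from the left.
\item[\bf iii)] For all $\lambda\notin\Lambda_0$, $t>0$ and $g\in G$, the operator $C_\lambda\pi_\lambda(g)e^{t\hD^\lambda}C_\lambda$ has a trace class closure. For all $t>0$ and $g\in G$,
\begin{equation}\label{main}
p_t(g)=\chi(g)^{1/2}\int_\Lambda\Tr\big(C_\lambda\pi_\lambda(g)e^{t\hD^\lambda}C_\lambda\big)\,dP(\lambda).
\end{equation}
\item[\bf iv)] The convergence is absolute and uniform in $g$. For every measurable $\Lambda'\subset\Lambda$,
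\[
\chi(g)^{1/2}\int_{\Lambda'}\big\|C_\lambda\pi_\lambda(g)e^{t\hD^\lambda}C_\lambda\big\|_1\,dP
\le\Big(p_t(e)\int_{\Lambda'}\Tr\big(C_\lambda e^{t\hD^\lambda}C_\lambda\big)\,dP\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Item {\bf i)} follows from Theorem \ref{t-ER}. The map $\mathcal P$ carries $\ell(g)$ to left multiplication by $\pi_\lambda(g)$, so $\mathcal F$ does the same to $\rho(g)$. It thus carries $e^{t\Dh}=e^{-\gamma t}\rho(k_t)$ to left multiplication by $e^{-\gamma t}\pi_\lambda(k_t)=e^{t\hD^\lambda}$. This is {\bf ii)}.

Put $s=t/2$ and $U_\lambda(g)=C_\lambda\pi_\lambda(g)e^{s\hD^\lambda}$. For $\lambda\notin\Lambda_0$ this operator is Hilbert--Schmidt, by Theorem \ref{t-ER} and Lemma \ref{l-HS}. The operator in {\bf iii)} is the restriction of $U_\lambda(g)U_\lambda(e)^*$ to the domain of $C_\lambda$, so its closure is trace class.

The function $(\ell(g)p_s)^\vee=e^{-\gamma s}\rho(g)k_s$ lies in $L^1\cap L^2$. By \eqref{haar}, $\pi(\rho(g)f)=\chi(g)^{1/2}\pi(f)\pi(g)^{-1}$. Hence
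\[
\mathcal F(\ell(g)p_s)(\lambda)=\chi(g)^{1/2}U_\lambda(g)^* .
\]
Since $\mathcal F$ is unitary, the last identity of \eqref{coef} becomes \eqref{main}. Unitarity also gives
\[
\chi(g)\int\|U_\lambda(g)\|_{HS}^2\,dP=\|p_s\|_2^2=p_t(e),
\]
and {\bf iv)} follows from the Cauchy--Schwarz inequality.
\end{proof}

We can now say exactly when the weights are unnecessary.

\begin{corollary}\label{c-sharp}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is unimodular and $\ell$ is of type I.
\item[(b)] For one structure, one $t>0$ and some measurable field of unitary representations over a measure space $(\Lambda,P)$, one has $\int\Tr e^{t\hD^\lambda}dP<\infty$, and \eqref{main} holds for all $g$ with $C_\lambda=I$.
\end{enumerate}
In that case \eqref{old} holds for all structures and all $t$. Outside a null set independent of the structure, $\hD^\lambda$ has discrete spectrum.
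\end{corollary}

\begin{proof}
If (a) holds, Theorems \ref{t-exist} and \ref{t-main} give (b) and the last two assertions.

Assume (b). The integral in \eqref{main} is a function of positive type, so its modulus is invariant under $g\mapsto g^{-1}$. The function $p_t$ is invariant too, and $p_t(e)>0$. Thus $\chi=1$ near $e$, and $G$ is unimodular.

Let $\Pi=\int^\oplus\pi_\lambda\,dP$. The vector $(e^{t\hD^\lambda/2})_\lambda$ lies in a subrepresentation of a multiple of $\Pi$. It has the same coefficient $p_t$ as the cyclic vector $p_{t/2}$ of $\ell$. So $\ell$ is contained in a multiple of $\Pi$, and it suffices to prove that $\Pi(G)''$ is of type I.

Let $c$ be the central projection complementary to the type I part of $\Pi(G)''$. The projection $c\,1_{[-n,0]}(\hD^\Pi)$ belongs to $\Pi(G)''$ and has finite rank in almost every fibre. For every $j$ it is a sum of $2^j$ equivalent projections, so these ranks are divisible by $2^j$. Hence they vanish. Letting $n\to\infty$ gives $c=0$.
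\end{proof}

\subsection{Expansion of the kernel in eigenvectors}

On a unimodular group, $d\pi(\Dh)$ is the restriction of $\hD^\pi$ to smooth vectors. On other groups $d\pi(\Dh)$ contains the first-order term of \eqref{lap} and need not be symmetric. This is the operator whose eigenvectors appear in the expansion.

\begin{theorem}\label{t-eig}
Consider any left-invariant sub-Riemannian structure on a connected Lie group.
\begin{enumerate}
\item[\bf i)] There are a measure space $(Z,\nu)$ and measurable fields of irreducible unitary representations $\sigma_z$, smooth unit vectors $\psi_z$ and numbers $E(z)\ge\gamma$ such that $d\sigma_z(\Dh)\psi_z=-E(z)\psi_z$ and
\begin{equation}\label{eig}
p_t(g)=\int_Ze^{-tE(z)}\langle\sigma_z(g)\psi_z,\psi_z\rangle\,d\nu(z),\qquad t>0,\ g\in G.
\end{equation}
\item[\bf ii)] If $\ell$ is of type I, then for almost every $z$ the eigenvectors of $d\sigma_z(\Dh)$ with real eigenvalues span a dense subspace.
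\end{enumerate}
\end{theorem}

\begin{proof}
Choose a maximal abelian subalgebra $\mathcal A$ of $\ell(G)'$ that contains the spectral projections of $\Dh$. Diagonalizing $\mathcal A$ gives $\ell=\int_Z^\oplus\sigma_z\,d\nu_0$, and almost every $\sigma_z$ is irreducible by Mautner's theorem \cite[\S8.5]{DiC}. The operator $\Dh$ becomes multiplication by a function $-E(z)\le-\gamma$.

Write $p_1=(v_z)$. As $p_1$ is cyclic, $v_z\ne0$ almost everywhere. The components of a smooth vector are almost all smooth, and the enveloping algebra acts on it componentwise (see \cite{Pe}). Proposition \ref{p-kernel} therefore gives $d\sigma_z(\Dh)v_z=-E(z)v_z$. By \eqref{coef}, $p_s=(e^{(1-s)E(z)}v_z)$ for all $s>0$. The last identity of \eqref{coef} now yields \eqref{eig}, with $\psi_z=v_z/\|v_z\|$ and $d\nu=e^{2E}\|v_z\|^2d\nu_0$.

Suppose that $\ell$ is of type I, so that $\MM=\int^\oplus B(\HH^\lambda)\,dP$. The centre of $\MM$ lies in $\mathcal A$. Hence there is a measurable map $z\mapsto\lambda(z)$, carrying the class of $\nu$ to that of $P$, for which we may take $\sigma_z=\pi_{\lambda(z)}$. An element $x\in\MM$ acts in the fibre over $z$ as $x_{\lambda(z)}$.

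Disintegrate the finite measure $e^{-E}\nu$ as $\int\nu_\lambda\,dP$. Let $x_\lambda$ be the projection onto the kernel of $\int|\psi_z\rangle\langle\psi_z|\,d\nu_\lambda(z)$. It is enough to show that $x=(x_\lambda)\in\MM$ is zero.

We have $x_{\lambda(z)}\psi_z=0$ almost everywhere, so $p_t\in\ker x$ for all $t$. The space $\ker x$ is $\rho$-invariant. Thus $(\ker x)^\vee$ is a closed $\ell$-invariant space that contains $k_t$, and hence $\ell(f)k_t$ for every $f\in C_c(G)$. Proposition \ref{p-kernel} gives $k_t(h^{-1})=\chi(h)^{-1}k_t(h)$, so
\[
\ell(f)k_t=(\chi^{-1/2}\rho)(k_t)f .
\]
By Theorem \ref{t-ER}, applied to the representation $\chi^{-1/2}\rho$, this tends to $f$ as $t\to0$. Therefore $\ker x=L^2$.
\end{proof}

\section{Explicit expressions on groups outside $(\mathbf H_0)$}\label{s-ex}

\subsection{The hypoelliptic heat equation on $A^+(\R)\oplus\R$}

This is the non-unimodular example of \cite{ABGR}. Its elements are triples $(a,b,c)$ with $a>0$, and the product is $(aa',b+ab',c+c')$. The frame is $X_1=a\partial_a$, $X_2=a\partial_b+\partial_c$. We have $d\mu=a^{-2}da\,db\,dc$, $\chi=a$ and $\gamma=1/4$.

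For $\kappa\in\R$ consider the irreducible representations on $L^2(\R)$
\[
[\pi_{\pm,\kappa}(a,b,c)\psi](x)=e^{i(\pm be^x+\kappa c)}\psi(x+\log a).
\]
Let $\tilde f(y,\beta,\kappa)=\int f(e^y,b,c)e^{i(\beta b+\kappa c)}db\,dc$. The operator $\pi_{\pm,\kappa}(f)$ has kernel $\tilde f(x'-x,\pm e^x,\kappa)e^{x-x'}$. Substitute $y=x'-x$, $\beta=\pm e^x$ and use the Euclidean Plancherel theorem. This shows that $C=e^{x/2}$ and $dP=d\kappa/4\pi^2$, for each sign, define a Plancherel system. Here
\[
\hD^{\pm,\kappa}=\frac{d^2}{dx^2}-(\kappa\pm e^x)^2-\frac14 .
\]
This operator has essential spectrum, so the traces in \eqref{old} do not exist. If $Q_t^{\pm,\kappa}$ denotes its heat kernel, \eqref{main} reads
\[
p_t(a,b,c)=\frac{\sqrt a}{4\pi^2}\sum_\pm\int_\R\!\int_\R e^{x}\,e^{i(\pm be^x+\kappa c)}\,Q_t^{\pm,\kappa}(x+\log a,x)\,dx\,d\kappa .
\]

\subsection{The hypoelliptic heat equation on the Mautner groups}

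For $\alpha>0$, let $G_\alpha$ be $\C^2\times\R$ with the product
\[
(z_1,z_2,y)(z_1',z_2',y')=(z_1+e^{iy}z_1',\ z_2+e^{i\alpha y}z_2',\ y+y').
\]
Lebesgue measure is bi-invariant, and we take it as $\mu$. For irrational $\alpha$ this is the Mautner group, which is not of type I. We use the left-invariant structure whose orthonormal frame at $e$ is $\partial_y,\partial_{\re z_1},\partial_{\re z_2}$. Its growth vector is $(3,5)$.

\subsubsection{The kernel}

Let $\alpha$ be irrational. For $a\in(0,\infty)^2$ and $\theta\in\T=\R/2\pi\Z$, put $\zeta(x,\theta)=(\sqrt{a_1}\,e^{ix},\sqrt{a_2}\,e^{i(\alpha x+\theta)})$ and
\begin{equation}\label{mrep}
[\pi_{a,\theta}(z,y)\psi](x)=e^{i\re(\zeta(x,\theta)\cdot z)}\,\psi(x+y),\qquad\psi\in L^2(\R),
\end{equation}
where $\zeta\cdot z=\zeta_1z_1+\zeta_2z_2$. These representations are irreducible because $x\mapsto\zeta(x,\theta)$ is injective.

The operator $\pi_{a,\theta}(f)$ has kernel $\tilde f(\zeta(x,\theta),x'-x)$, where $\tilde f$ is the Euclidean Fourier transform in $z$. For $x'\in[0,2\pi)$, the map $(a,\theta,x,x')\mapsto(\zeta(x,\theta),x'-x)$ is a bijection onto $(\C\setminus\{0\})^2\times\R$ with Jacobian $1/4$. So $C=1_{[0,2\pi]}$ and $dP=\frac14(2\pi)^{-4}da\,d\theta$ define a Plancherel system. (In this system some of the representations are equivalent.) We have $\hD^{a,\theta}=-H_{\alpha,a,\theta}$, where
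\[
H_{\alpha,a,\theta}=-\frac{d^2}{dx^2}+a_1\cos^2x+a_2\cos^2(\alpha x+\theta).
\]
If $Q_t^{a,\theta}$ is the kernel of $e^{-tH_{\alpha,a,\theta}}$, then \eqref{main} reads
\[
p_t(z,y)=\frac1{4(2\pi)^4}\int_{(0,\infty)^2}\int_\T\int_0^{2\pi}e^{i\re(\zeta(x,\theta)\cdot z)}\,Q_t^{a,\theta}(x+y,x)\,dx\,d\theta\,da .
\]

\subsubsection{The eigenvectors need not be complete}

The hypothesis of Theorem \ref{t-eig} {\bf ii)} cannot be dropped, whichever representations are used.

\begin{theorem}\label{t-mautner}
There is a residual set of irrational $\alpha>0$ for which the following hold on $G_\alpha$.
\begin{enumerate}
\item[\bf i)] In every direct integral decomposition of the regular representation into irreducible representations $\pi$, almost every $\hD^\pi$ has at most one eigenvalue, and its eigenvectors do not span a dense subspace.
\item[\bf ii)] In every expansion as in Theorem \ref{t-eig} {\bf i)}, the number $-E(z)$ is the only eigenvalue of $\hD^{\sigma_z}$ for almost every $z$.
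\end{enumerate}
\end{theorem}

The proof needs three lemmas. The first replaces a pair of eigenvectors by a matrix-valued measure on $\T$. The other two show that the off-diagonal part of this measure disappears as $\alpha$ approaches a rational number.

Let $T(x,\theta;\alpha,a,E)\in SL(2,\R)$ be the transfer matrix that sends $(u(0),u'(0))$ to $(u(x),u'(x))$ for solutions of $H_{\alpha,a,\theta}u=Eu$. It is entire in $(\theta,\alpha,a,E)$.

\begin{definition}
A \emph{coupling} for $(\alpha,a,E,\tilde E)$ is a measure $\mathbf m$ on $\T$ with values in positive semidefinite $4\times4$ matrices, with $2\times2$ blocks $m_{jk}$, such that $\Tr m_{11}(\T)=\Tr m_{22}(\T)=1$ and
\begin{equation}\label{coupling}
\int\Tr\big(\mathbf T_q(\theta)^\top F(\theta+2\pi q\alpha)\,\mathbf T_q(\theta)\,d\mathbf m(\theta)\big)=\int\Tr(F\,d\mathbf m)
\end{equation}
for all integers $q\ge1$ and all continuous matrix functions $F$. Here
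\[
\mathbf T_q(\theta)=T(2\pi q,\theta;\alpha,a,E)\oplus T(2\pi q,\theta;\alpha,a,\tilde E).
\]
\end{definition}

A sequence of couplings with convergent parameters has a weakly convergent subsequence. The limit is a coupling for the limit parameters.

The elements $A_j=-\partial_{\re z_j}^2-\partial_{\im z_j}^2$ of the enveloping algebra are central. In an irreducible representation they act as scalars $a_j\geq0$. We call $a=(a_1,a_2)$ the \emph{parameter} of the representation.

\begin{lemma}\label{l-coupling}
Let $\pi$ be an irreducible unitary representation of $G_\alpha$ with parameter $a\in(0,\infty)^2$. Then $\hD^\pi$ is unbounded. If $-E$ and $-\tilde E$ are eigenvalues of $\hD^\pi$, there is a coupling for $(\alpha,a,E,\tilde E)$ with $m_{12}\ne0$.
\end{lemma}

\begin{proof}
The spectral measure of the first factor $\C$ lives on a circle. The group acts transitively on this circle, with stabilizer $\C^2\rtimes2\pi\Z$. By Mackey's imprimitivity theorem, $\pi$ is induced from the stabilizer.

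Explicitly, there are unitaries $W$ and $e^{i\Theta}$ on a Hilbert space $\mathcal K$ with $Wf(\Theta)W^*=f(\Theta+2\pi\alpha)$ for $f\in C(\T)$. The space of $\pi$ consists of the functions $\psi:\R\to\mathcal K$ with $\psi(x+2\pi)=W\psi(x)$, with the norm of $L^2(0,2\pi;\mathcal K)$. The action is \eqref{mrep} with $\Theta$ in place of $\theta$. Thus $-\hD^\pi=H_{\alpha,a,\Theta}$, which is unbounded.

Let $\psi,\tilde\psi$ be eigenvectors. They are smooth by Theorem \ref{t-ER}. Normalize their Cauchy data at $0$ to be unit vectors $\Psi,\tilde\Psi\in\mathcal K^2$. Uniqueness for the differential equation gives
\begin{equation}\label{cauchy}
(\psi(x),\psi'(x))=T(x,\Theta;\alpha,a,E)\Psi ,
\end{equation}
and likewise for $\tilde\psi$. Put $\Phi=(\Psi,\tilde\Psi)$ and define $\mathbf m$ by $\int\Tr(F\,d\mathbf m)=\langle F(\Theta)\Phi,\Phi\rangle$. By \eqref{cauchy}, $W^q\Phi=\mathbf T_q(\Theta)\Phi$. Since $W$ is unitary, \eqref{coupling} follows.

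If $m_{12}=0$, then $\langle f(\Theta)\Psi_j,\tilde\Psi_k\rangle=0$ for all $f,j,k$. By \eqref{mrep} and \eqref{cauchy}, $\langle\pi(g)\psi,\tilde\psi\rangle=0$ for all $g$. This contradicts irreducibility.
\end{proof}

Fix a rational $r>0$ with denominator $q$. Put $L=2\pi q$ and
\[
M(E,\theta)=T(L,\theta;r,a,E),\qquad D(E,\theta)=\Tr M(E,\theta).
\]
We write $D_a$ when $a$ varies. We use the following facts from Floquet theory \cite{Ea}.
\begin{itemize}
\item The spectrum of $H_{r,a,\theta}$ on $L^2(\R)$ is absolutely continuous and equals $\{E\in\R:|D|\le2\}$.
\item The roots of $D=\pm2$ are the periodic and antiperiodic eigenvalues on $[0,L]$. Such an eigenvalue is double exactly when $M=\pm I$.
\item If $|D|\le2$ and $M\ne\pm I$, then $\partial_ED\neq0$.
\end{itemize}

\begin{lemma}\label{l-generic}
Among the pairs $(a,E)$ such that $|D(E,\theta)|<2$ for some $\theta$, Lebesgue almost all have the following two properties.
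\begin{enumerate}
\item[(a)] For every real $\tilde E\ne E$, the equation $D(E,\theta)=D(\tilde E,\theta)$ has finitely many solutions $\theta\in\T$.
\item[(b)] If $D(E,\theta_0)=\pm2$, then one of the following holds:
\begin{itemize}
\item $M(E,\theta_0)\ne\pm I$ and $\partial_\theta D(E,\theta_0)\ne0$;
\item there is a real-analytic function $\mathsf e$ with $\mathsf e(\theta_0)=E$, $\mathsf e'(\theta_0)\ne0$ and $M(\mathsf e(\theta),\theta)=\pm I$ for all $\theta$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $\theta_0\in\mathbb Q$. For $a\in\R^2$ and $\kappa\in(0,\pi)$, let $E_0<E_1<\cdots$ be the roots of $D_a(E,\theta_0)=2\cos\kappa$. They are simple, hence real-analytic in $(a,\kappa)$. Also $E_j(0,\kappa)=(\kappa+2\pi n_j)^2/L^2$, with distinct integers $n_j$. We claim that for $j\ne k$ the function
\[
\Xi(a,\kappa,\theta)=D_a(E_j(a,\kappa),\theta)-D_a(E_k(a,\kappa),\theta)
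\]
is not identically zero.

Restrict to $a=(\varepsilon,\varepsilon)$. On this line $D_a$ does depend on $\theta$. Otherwise the bottom of the spectrum would be independent of $\theta$. Dividing by $\varepsilon$ and letting $\varepsilon\to\infty$, the same would hold for $\min_x(\cos^2x+\cos^2(rx+\theta))$. But this minimum vanishes on a nonempty countable set of $\theta$ only. Hence there is $n\ge1$ such that
\[
D_{(\varepsilon,\varepsilon)}(E,\theta)-D_{(\varepsilon,\varepsilon)}(E,\theta_0)=\varepsilon^nc(E,\theta)+O(\varepsilon^{n+1})
\]
locally uniformly, with $c$ entire and not identically zero.

As $E\to+\infty$ we have $D=2\cos(L\sqrt E)+O(E^{-1/2})$, uniformly for complex $|\varepsilon|\le1$ and real $\theta$. Cauchy's formula gives $c(E,\theta)\to0$.

Suppose $\Xi\equiv0$. The coefficient of $\varepsilon^n$ in $\Xi(a,\kappa,\theta)-\Xi(a,\kappa,\theta_0)$ gives $c(E_j(0,\kappa),\theta)=c(E_k(0,\kappa),\theta)$. So the entire function $s\mapsto c(s^2,\theta)$ has the nonzero period $2\pi(n_j-n_k)/L$. It tends to zero at $+\infty$, hence vanishes, for every real $\theta$. This contradiction proves the claim.

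By analyticity, the set of $(a,\kappa)$ with $\Xi(a,\kappa,\cdot)\equiv0$ is null. So is its image under $(a,\kappa)\mapsto(a,E_j(a,\kappa))$. Discard these images for all $\theta_0\in\mathbb Q$ and all $j\neq k$. For a remaining pair $(a,E)$, choose a rational $\theta_0$ with $|D(E,\theta_0)|<2$. If $D(E,\cdot)\equiv D(\tilde E,\cdot)$ with $\tilde E\ne E$, then $E=E_j(a,\kappa)$ and $\tilde E=E_k(a,\kappa)$ for some $\kappa$ and $j\ne k$, which has been excluded. Since $D$ is analytic in $\theta$, (a) follows.

(b) Fix $a$ and one of the two boundary conditions. By Rellich's theorem \cite[VII.3]{Ka}, the eigenvalues, counted with multiplicity, are real-analytic functions $\mathsf e_j(\theta)$ on $\R$. Discard their critical values, and their values at the crossings of two branches that are not identical. This removes countably many $E$.

For any other $E=\mathsf e_j(\theta_0)$ we have $\mathsf e_j'(\theta_0)\ne0$. If the eigenvalue is simple, then $\partial_\theta D=-\mathsf e_j'\,\partial_ED\ne0$. If it is double, two branches are identical, and so $M(\mathsf e_j(\theta),\theta)=\pm I$ for all $\theta$.
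\end{proof}

\begin{lemma}\label{l-limit}
Let $(a,E)$ satisfy {\rm(a)} and {\rm(b)}. Suppose that $\alpha_n\to r$ with $\alpha_n\ne r$, that $E_n\to E$, and that $\tilde E_n\to\tilde E\ne E$. If couplings $\mathbf m^n$ for $(\alpha_n,a,E_n,\tilde E_n)$ converge weakly to $\mathbf m$, then $m_{12}=0$.
\end{lemma}

\begin{proof}
Write $M=M(E,\cdot)$, $D=D(E,\cdot)$, $\tilde M=M(\tilde E,\cdot)$ and $\omega=\Tr m_{11}$. By positivity, $\re m_{11}=R\,\omega$ and $m_{12}=R_{12}\,\omega$, where $R$ is real, symmetric, positive semidefinite and of trace one. Equation \eqref{coupling} at $\alpha=r$ gives
\[
MRM^\top=R,\qquad MR_{12}\tilde M^\top=R_{12}\qquad\omega\text{-almost everywhere.}
\]
Where $R_{12}\ne0$, the matrices $M$ and $(\tilde M^\top)^{-1}$ have a nonzero intertwiner, hence a common eigenvalue. Both have determinant one, so their traces agree. By (a), $m_{12}$ is carried by a finite set. It remains to prove that $\omega$ has no atoms.

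\emph{Invariant quadratic forms.} Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $Q=J(M-M^{-1})$. Using $M^\top J=JM^{-1}$, one checks that
\[
Q^\top=Q,\qquad M^\top QM=Q,\qquad\det Q=4-D^2 .
\]
The traceless matrix $RJ$ commutes with $M$. Where $M\ne\pm I$, it is therefore a multiple of $M-M^{-1}$. Normalizing the trace of $R$, we get
\begin{equation}\label{RQ}
R=\frac{\adj Q}{\Tr Q}\qquad\omega\text{-almost everywhere on }\{M\ne\pm I\},
\end{equation}
where $\adj$ is the adjugate matrix. Since $\det R\ge0$, the measure $\omega$ vanishes on $\{|D|>2\}$.

\emph{A first-order identity.} Put $h_n=L(\alpha_n-r)\ne0$, $M_n=M(E_n,\cdot)$ and $T_n=T(L,\cdot\,;\alpha_n,a,E_n)$. By smooth dependence on $\alpha$, we have $T_n=M_n(I+h_nY_n)$, where $Y_n$ converges uniformly to some $Y$.

Suppose that real symmetric matrix functions $S_n$ on an open arc satisfy $M_n^\top S_nM_n=S_n$ and converge in $C^1$ to $S_\infty$. Let $f$ be a real smooth function with compact support in the arc, and put $F_n=fS_n$. Then
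\[
T_n^\top F_n(\cdot+h_n)T_n-F_n=T_n^\top\big(F_n(\cdot+h_n)-F_n\big)T_n+h_n(Y_n^\top F_n+F_nY_n)+O(h_n^2).
\]
By \eqref{coupling}, the left side pairs to zero with $m^n_{11}$. Divide by $h_n$, pass to the limit and use $MRM^\top=R$:
\begin{equation}\label{transport}
\int\Big(f'\,\Tr(S_\infty R)+f\,\Tr\big((S_\infty'+Y^\top S_\infty+S_\infty Y)R\big)\Big)\,d\omega=0 .
\end{equation}

\emph{Absence of atoms.} Suppose $\omega(\{\theta_0\})>0$. Let $\eta_\delta(\theta)=\eta((\theta-\theta_0)/\delta)$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$. Take $f=(\theta-\theta_0)\eta_\delta$ in \eqref{transport} and let $\delta\to0$. Dominated convergence gives $\Tr(S_\infty R)(\theta_0)=0$. In particular,
\begin{equation}\label{notdef}
S_\infty(\theta_0)\text{ is not definite.}
\end{equation}
Put $Q_n=J(M_n-M_n^{-1})$. By (b), three cases remain.

\emph{Case 1: $|D(\theta_0)|<2$.} Take $S_n=Q_n$. Then $\det Q(\theta_0)>0$, which contradicts \eqref{notdef}.

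\emph{Case 2: $M(\theta_0)=\pm I$.} For large $n$ there are $\theta_n\to\theta_0$ with $\mathsf e(\theta_n)=E_n$, so that $Q_n(\theta_n)=0$. Take
\[
S_n(\theta)=\frac{Q_n(\theta)}{\theta-\theta_n}=\int_0^1Q_n'\big(\theta_n+s(\theta-\theta_n)\big)\,ds .
\]
These forms are invariant and converge in $C^1$. At $\theta_0$ the limit is
\[
Q'(\theta_0)=2J\partial_\theta M=-2\mathsf e'(\theta_0)\,J\partial_EM .
\]
Variation of constants gives $JM^{-1}\partial_EM=-\int_0^LT^\top\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)T\,dx$. This matrix is negative definite, because no nonzero solution vanishes on all of $[0,L]$. Again we contradict \eqref{notdef}.

\emph{Case 3: $|D(\theta_0)|=2$, $M(\theta_0)\ne\pm I$ and $D'(\theta_0)\ne0$.} Now $Q(\theta_0)$ has rank one, so $\Tr Q\ne0$ near $\theta_0$. By \eqref{RQ}, $\Tr(QR)=2\det Q/\Tr Q=O(|\theta-\theta_0|)$ there, and $QR=RQ=0$ at $\theta_0$. Take $S_n=Q_n$ and $f=\eta_\delta$ in \eqref{transport}. As $\delta\to0$, the first term stays bounded and tends to zero pointwise. Hence, at $\theta_0$,
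\[
0=\Tr(Q'R)=\frac{(\det Q)'}{\Tr Q}=-\frac{2DD'}{\Tr Q}\ne0 .
\]
This is a contradiction, so $\omega$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mautner}]
For $N\ge1$, let $B_N\subset(0,\infty)\times(0,\infty)^2\times\R$ be the set of $(\alpha,a,E)$ for which there are a number $\tilde E$ and a coupling for $(\alpha,a,E,\tilde E)$ with
\[
\frac1N\le|E-\tilde E|\le N,\qquad\max_{j\in\Z,\ |j|\le N}\Big\|\int e^{ij\theta}\,dm_{12}\Big\|\ge\frac1N .
\]
The sets $B_N$ increase with $N$, and they are closed by weak compactness. Denote their sections by $B_N(\alpha,a)\subset\R$.

Fix an orthonormal basis $(f_j)_{j\ge1}$ of $L^2(\R)$, and define probability measures on $\R$ by
\[
\nu_{\alpha,a}(O)=\sum_j2^{-j}\int_\T\langle1_O(H_{\alpha,a,\theta})f_j,f_j\rangle\,\frac{d\theta}{2\pi}.
\]
For fixed $a$ the potentials are uniformly bounded and pointwise continuous in $\alpha$. By strong resolvent convergence, $\nu_{\alpha,a}$ is weakly continuous in $\alpha$. Set
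\[
\beta_N(\alpha)=\int_{(0,\infty)^2}\nu_{\alpha,a}\big(B_N(\alpha,a)\big)\,e^{-a_1-a_2}\,da .
\]

Let $r>0$ be rational. The measure $\nu_{r,a}$ is absolutely continuous, and it is carried by the energies with $|D(E,\theta)|<2$ for some $\theta$. By Lemma \ref{l-generic}, for almost every $a$ it is carried by energies satisfying (a) and (b). Fix such an $a$ and a compact set $K$ of such energies.

There is an open set $O\supset K$ that misses $B_N(\alpha,a)$ for all $\alpha\ne r$ close to $r$. Otherwise, compactness would give a sequence of couplings contradicting Lemma \ref{l-limit}. Weak convergence now yields
\[
\limsup_{\alpha\to r,\ \alpha\ne r}\nu_{\alpha,a}\big(B_N(\alpha,a)\big)\le\nu_{r,a}(\R\setminus O)\le\nu_{r,a}(\R\setminus K).
\]
The right side can be made arbitrarily small. By dominated convergence, $\beta_N(\alpha)\to0$ as $\alpha\to r$ with $\alpha\neq r$.

Thus $\{\beta_N<1/N\}$ contains a punctured neighbourhood of each positive rational, hence a dense open set. The irrational $\alpha$ that lie in all these sets form a residual set. Fix one of them. Since $\beta_N(\alpha)$ is nondecreasing in $N$, it vanishes for all $N$. Put
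\[
B=\{(a,E):a_1a_2=0\}\ \cup\ \bigcup_N\{(a,E):E\in B_N(\alpha,a)\}.
\]
Lemma \ref{l-coupling} shows the following: if an irreducible $\pi$ has parameter $a$, and $\hD^\pi$ has an eigenvalue $-E$ with $(a,E)\notin B$, then $\hD^\pi$ has no other eigenvalue.

In any unitary representation $\pi$, the self-adjoint operators given by $A_1$, $A_2$ and $-\hD^\pi$ commute. Let $\Pi_B(\pi)$ be their joint spectral projection for $B$. It is compatible with subrepresentations and with direct integrals. Since all $\beta_N(\alpha)$ vanish, $\Pi_B(\pi_{a,\theta})=0$ for almost every $(a,\theta)$. The explicit Plancherel system above then shows that $\Pi_B$ vanishes in the regular representation.

Hence $\Pi_B(\pi)=0$ for almost every component $\pi$ of any decomposition into irreducibles. Such a $\pi$ has parameter $a\in(0,\infty)^2$, and $\hD^\pi$ has no eigenvalue $-E$ with $(a,E)\in B$. So it has at most one eigenvalue. As $\hD^\pi$ is unbounded, its eigenvectors lie in a proper closed subspace. This proves {\bf i)}.

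Finally, in any expansion \eqref{eig}, the vector $(e^{-E(z)/2}\psi_z)$ of $\int^\oplus\sigma_z\,d\nu$ has coefficient $p_1$. By Proposition \ref{p-kernel} it generates a copy of $\ell$, so it is annihilated by $\Pi_B$. If $a(z)$ is the parameter of $\sigma_z$, this means that $(a(z),E(z))\notin B$ for almost every $z$. This proves {\bf ii)}.
\end{proof}

\begin{remark}
The proof uses frequencies that are extremely well approximated by rationals. It does not decide whether a decomposition with complete eigenvectors exists for Lebesgue almost every $\alpha$.
\end{remark}

\end{document}
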